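\documentclass[aps,prd,twocolumn,nofootinbib,10pt]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\kT}{k_BT}
\begin{document}

\title{Optimal detection of gravitational waves by pumped charged Weber bars with damping}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A charged Weber bar in a cavity can absorb a gravitational wave by creating a photon and a phonon, and a pump enhances this process. We determine the best strain sensitivity of such a detector. We first obtain the emission probability to all orders in the charge. We then include viscous damping exactly, at any temperature $T>0$ and without the rotating-wave or Markov approximation, and bound the quantum Fisher information for the strain. The bound is explicit and holds for every waveform, linear electromagnetic network, quantum state of the pump and final measurement. A classical pump attains it in the limit of large displacement. For a wave of frequency $\omega\gg\kT/\hbar$ the optimum exceeds the dissipation limit of a bar with an equally long static arm by the factor $4\hbar\omega/(\pi^2\kT)$. For observation times $\tau\ll\hbar/\kT$ the minimum strain falls as $1/\tau$ in spite of the damping, with no error correction. For $\hbar\omega\ll\kT$ no pump improves on the static arm.
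\end{abstract}
\maketitle

\section{Introduction}

The first instruments built to detect gravitational waves were Weber's resonant bars \cite{Weber}. The waves were eventually observed with laser interferometers \cite{LIGO}, but compact resonators are again of interest for frequencies above the interferometer band \cite{DE,Guo}. A recurring idea is to let the wave exchange energy with a strong electromagnetic field, as in the Gertsenshtein effect \cite{Gert} and the optical Weber bar \cite{Schutz}.

Recently, Sen \cite{Sen} proposed placing a bar of charge $q$ in a pumped cavity. The wave then creates a photon and a phonon together, and $n$ pump photons multiply the probability by $n+1$. Working to lowest order in $q$ and without damping, he obtained a minimum strain proportional to $1/(q\tau\sqrt{n+1})$, and suggested squeezing and arrays as further improvements. The same vertex has been applied to graviton detection \cite{SV}. How much any of these resources can achieve in a damped bar was left open.

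The known quantum limits do not settle this question. The wave couples to the square of the displacement. Limits with a non-Markovian bath have been derived for a linear force \cite{Gao,Latune}. Those for quadratic Hamiltonians \cite{Gorecki,Yokomizo} assume a Lindblad equation, which gives each mode one fixed noise level. A pump, however, moves the signal to frequencies where the noise is different, and this freedom is what has to be optimized.

Here we carry out the optimization over all linear detectors and all input states. The main results are the bound in eq.(\ref{main}), its attainment in eq.(\ref{sharp}), and the closed form in eq.(\ref{mono}). Mixing a tidal force down with a moving mass goes back to the heterodyne antenna of Braginsky, Zel'dovich and Rudenko \cite{BZR}, and shifting a signal to a quiet frequency is the lock-in principle \cite{Kotler}. Our bound uses the known method of subtracting a generator that acts on the environment \cite{Escher,Tsang}. What is new, to our knowledge, is a generator that makes this method sharp for a quadratic signal in an exact quantum bath, and the optimum that results.

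In sec.(\ref{sAction}) we set up the model, and in sec.(\ref{sThree}) we compute the emission probability. In sec.(\ref{sStrain}) we derive the bound, construct a detector that attains it and give numbers. We conclude in sec.(\ref{sEnd}). The longer calculations are in the supplementary material.

\section{Action for the model system}\label{sAction}

We use the model of \cite{Sen}. A mass $m$ of charge $q$ is bound with frequency $\omega_0$ to a heavy, freely falling mass, and $\xi$ is their separation in Fermi coordinates. It couples to a cavity mode of amplitude $A$, frequency $\omega_P$ and volume $V$. With $\mu=\epsilon_0V$ and strain $h(t)$ along the bar,
\begin{equation}\label{L}
\begin{split}
L={}&\frac m2(\dot\xi^2-\omega_0^2\xi^2)+\frac m4\ddot h\,\xi^2\\
&+qA\dot\xi+\frac\mu2(\dot A^2-\omega_P^2A^2).
\end{split}
\end{equation}
The tidal term in \cite{Sen} is $-m\dot h\xi\dot\xi/2$, which differs from ours by a total derivative. As in the rate calculation there, we omit the direct coupling of the wave to the field. In Fermi coordinates it is suppressed by the square of the apparatus size over the gravitational wavelength.

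\subsection{Quantizing the coupled bar and cavity}

At $h=0$ the system can be diagonalized exactly \cite{Hopfield}. Put $\omega_c^2=q^2/(m\mu)$. Eliminating $A$ gives the response of $\xi$ to a force,
\begin{equation}
\begin{split}
\chi(\Omega)&=\frac{(\omega_P^2-\Omega^2)/m}{(\omega_0^2-\Omega^2)(\omega_P^2-\Omega^2)-\omega_c^2\Omega^2}\\
&=\sum_\pm\frac{w_\pm}{m(\Omega_\pm^2-\Omega^2)}.
\end{split}
\end{equation}
The poles and residues obey $\Omega_+\Omega_-=\omega_0\omega_P$, $w_++w_-=1$ and
\begin{equation}\label{modes}
\begin{split}
(\Omega_+\pm\Omega_-)^2&=(\omega_0\pm\omega_P)^2+\omega_c^2,\\
w_+w_-&=\frac{\omega_c^2\omega_P^2}{(\Omega_+^2-\Omega_-^2)^2}.
\end{split}
\end{equation}
In terms of the ladder operators of the two normal modes,
\begin{equation}\label{xi}
\xi=\sum_\pm\sqrt{\frac{\hbar w_\pm}{2m\Omega_\pm}}\,(c_\pm+c_\pm^\dagger).
\end{equation}

\section{The three mode interaction at arbitrary charge}\label{sThree}

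Take $h=2f_0\cos\omega t$ with $\omega=\Omega_++\Omega_-$. Inserting eq.(\ref{xi}) into $-m\ddot h\xi^2/4$ gives the resonant interaction $\hbar g(c_+c_-+c_+^\dagger c_-^\dagger)$ with
\begin{equation}\label{g}
g=\frac{\omega^2f_0}{4}\sqrt{\frac{w_+w_-}{\Omega_+\Omega_-}}.
\end{equation}
Let one mode hold $n$ quanta and the other none, and let $\tau$ be long compared with $1/\Omega_-$ and $1/(\Omega_+-\Omega_-)$. To leading order in $f_0$ the pair probability is $g^2\tau^2(n+1)$, or
\begin{equation}\label{P}
\mathcal P=\frac{\omega^2f_0^2\tau^2(n+1)}{16}\,\frac{\omega_P}{\omega_0}\,
\frac{\omega_c^2}{(\omega_0-\omega_P)^2+\omega_c^2}.
\end{equation}

The result of \cite{Sen} is $\omega^2f_0^2\tau^2(n+1)\omega_c^2/(16\omega_0\Omega_P)$, with $\Omega_P^2=\omega_P^2+\omega_c^2$. Even as $q\to0$, eq.(\ref{P}) differs from it by the factor $\omega_P^2/(\omega_0-\omega_P)^2$. The reason is that the vertex $q\dot h\xi A$ kept there can be removed by a total derivative. It has to be combined with the successive action of the couplings $\dot h\xi\pi_\xi$ and $qA\pi_\xi$, which is of the same order.

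A large charge is not needed: at $\omega_P=\omega_0$ the last two factors of eq.(\ref{P}) equal one. In fact, the values $q=10^{-4}$\,C, $m=1$\,mg and $V=1$\,cm$^3$ of \cite{Sen} give $\omega_c=3.4\times10^7$\,s$^{-1}$. By eq.(\ref{modes}) they admit no pair resonance at the intended $\omega=2\times10^5$\,s$^{-1}$.

At fixed $\omega$ and $w_\pm$, the coupling in eq.(\ref{g}) grows without limit as $\Omega_-\to0$. This points to the soft phonon as the best operating point. There the rotating-wave approximation fails and the damping must be treated exactly.

\section{Strain sensitivity analysis}\label{sStrain}

\subsection{Noise profile and the class of detectors}

Write $m\ddot h/2=\theta\kappa(t)$, where $\theta$ is the unknown amplitude. The known waveform $\kappa$ vanishes outside $[0,\tau]$ and obeys $|\kappa|\le\kappa_0$. With an Ohmic bath of friction coefficient $\eta$, the exact equation of motion is \cite{FLO}
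\begin{equation}\label{QLE}
m\ddot\xi+\eta\dot\xi+m\omega_0^2\xi=F+f_{\rm EM}+\theta\kappa\xi .
\end{equation}
Here $f_{\rm EM}$ is the electromagnetic force. The bath force $F$ is Gaussian, with zero mean and correlation
\begin{equation}\label{C}
\begin{split}
C(t,t')&=\langle F(t)F(t')\rangle=K(t-t')+i\hbar\eta\,\delta'(t-t'),\\
\tilde K(\Omega)&=\hbar\eta\,\Omega\coth\frac{\hbar\Omega}{2\kT}.
\end{split}
\end{equation}
The detector may have been running since the remote past. We allow the following.

(i) The cavity is replaced by any linear network of cavities, lines and amplifiers. Its Hamiltonian, including the coupling to the bar, is at most quadratic and may depend on time.

(ii) The input state of the network is arbitrary, apart from having finite moments and being independent of the bath. It may be coherent, squeezed, a number state, or entangled with idlers.

(iii) At time $\tau$ any measurement is made on the bar and the network, including all radiation emitted earlier. We call these observables accessible. The bath is not measured.

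(iv) The displacement obeys $\langle\xi(t)^2\rangle\le X^2$ for $0\le t\le\tau$. Any rest length of the bar is included in $\xi$.

At $\theta=0$, linearity gives
\begin{equation}\label{sol}
\xi(t)=\xi_e(t)+\int_{-\infty}^t\chi(t,s)F(s)\,ds ,
\end{equation}
where $\xi_e$ involves only the drives and inputs of the network. Define the gain $\lambda$ as the norm on $L^2(\mathbb R)$ of the map $\varphi\mapsto\eta\chi\dot\varphi$. A passive time-independent network has $\chi^{-1}=-i\Omega[\eta+Z(\Omega)]$ with ${\rm Re}\,Z\ge0$. Hence $\lambda\le1$ for all such networks, whatever the charge.

The figure of merit is the quantum Fisher information at $\theta=0$ \cite{BC,Gorecki},
\begin{equation}
\mathcal F=\sup_{O}\frac{(\partial_\theta\langle O\rangle)^2}{\Var O},
\end{equation}
with the supremum over accessible $O$. The smallest resolvable amplitude is $\delta\theta=\mathcal F^{-1/2}$.

We need the inverse of $K$ on the half-line $t\le\tau$. With $\nu=2\pi\kT/\hbar$, define for $t>0$
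\begin{equation}\label{a}
a(t)=\frac{\nu}{\pi\sqrt{2\eta\kT\,(e^{\nu t}-1)}},
\end{equation}
and put $a=0$ for $t<0$. In the supplementary material we show that
\begin{equation}\label{G}
G(t,t')=\int_{-\infty}^\tau a(s-t)\,a(s-t')\,ds
\end{equation}
satisfies $(KG)(t,t')=\delta(t-t')$ for $t\le\tau$, and $GKG=G$. Note that $G(t,t')\ge0$.

\subsection{The sensitivity bound}

First-order perturbation theory gives
\begin{equation}
\partial_\theta\langle O\rangle=i\langle[O,\mathcal Q]\rangle,\qquad
\mathcal Q=\frac1{2\hbar}\int_0^\tau\kappa\,\xi^2dt .
\end{equation}
We may subtract from $\mathcal Q$ any operator that commutes with all accessible observables. To construct one, purify the bath, so that $F=b+b^\dagger$ acts on a Fock vacuum with $\langle b(t)b^\dagger(t')\rangle=C(t,t')$. Define
\begin{equation}\label{Pdef}
\begin{split}
\bar F&=i(b^\dagger-b),\\
P(t)&=-\frac\hbar2\int\bar F(s)\,G(s,t)\,ds .
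\end{split}
\end{equation}
Since $[F(s),\bar F(t)]=2iK(s-t)$, we have $[F(s),P(t)]=-i\hbar\,\delta(s-t)$ for $s,t\le\tau$.

Any accessible linear observable has the form $O=O_e+\int^\tau r(s)F(s)\,ds$, where $O_e$ does not involve the bath. An external force enters eq.(\ref{QLE}) exactly as $F$ does, so Kubo's formula gives $r(t)=(i/\hbar)[O,\xi(t)]$. Therefore
\begin{equation}
[O,P(t)]=-i\hbar\,r(t)=[O,\xi(t)].
\end{equation}
Thus $\xi(t)-P(t)$ commutes with all accessible linear observables, and hence with all functions of them. We can replace $\mathcal Q$ by
\begin{equation}\label{R}
R=\frac1{2\hbar}\int_0^\tau\kappa\,\big[\xi^2-(\xi-P)^2\big]dt .
\end{equation}
Equal-time products are defined by smearing in time and subtracting the mean. The uncertainty relation now gives $\mathcal F\le4\Var R$.

The operator $R$ contains $\xi_e$ only linearly, so its variance depends only on the second moments of the input state. Let $M(t,t')=\frac12\langle\{\xi(t),\xi(t')\}\rangle$, which includes the mean motion. In the supplementary material we obtain
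\begin{equation}\label{var}
4\Var R=\iint\kappa(t)\kappa(t')M(t,t')G(t,t')\,dt\,dt'+\Delta ,
\end{equation}
where $\Delta$ does not depend on the input state, and we bound $\Delta$. By (iv) and the Cauchy--Schwarz inequality, $|M|\le X^2$. Since $G\ge0$, we arrive at
\begin{equation}\label{main}
\boxed{\;\mathcal F\le X^2\,\mathcal I+\Big(\lambda+\frac12\Big)^2\frac{\hbar\kappa_0^2\tau}{\pi\eta^2\kT}\;}
\end{equation}
with
\begin{equation}\label{I}
\mathcal I=\int_0^\tau\Big[\int_0^s a(s-t)\,|\kappa(t)|\,dt\Big]^2ds .
\end{equation}
The charge, the spring and the pump enter only through $X$ and $\lambda$. For $\mathcal N$ such bars with independent baths and a common network, the right side of eq.(\ref{main}) is multiplied by $\mathcal N$. An $\mathcal N^2$ growth of the information at fixed $X$ therefore cannot persist, even with entangled inputs.

\subsection{A detector that attains the bound}

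Place the charge between plates a distance $d$ apart, connected to a transmission line of impedance $Z_0$. Neglecting the plate capacitance, the line is an Ohmic load with $\eta_e=Z_0q^2/d^2$:
\begin{equation}
f_{\rm EM}=F_{\rm in}-\eta_e\dot\xi,\qquad F_{\rm out}=F_{\rm in}-2\eta_e\dot\xi .
\end{equation}
Here $F_{\rm in}$ and $F_{\rm out}$ are proportional to the incoming and outgoing voltages. This network is passive. Any $\eta_e>0$ and $\omega_0>0$ will do.

Choose a smooth function $x(t)$ of compact support with $|x|\le1$. A coherent drive
\begin{equation}
\langle F_{\rm in}\rangle=X'\,[m\ddot x+(\eta+\eta_e)\dot x+m\omega_0^2x]
\end{equation}
produces $\langle\xi\rangle=X'x$. Next choose a smooth filter $\psi$ of compact support in $t<\tau$, with $\int\psi\,dt=0$. Put $\Psi(t)=\int_{-\infty}^t\psi$ and
\begin{equation}
\zeta=-m\dot\psi+(\eta+\eta_e)\psi-m\omega_0^2\Psi .
\end{equation}
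By homodyne detection we measure the single output quadrature $O=-\int\zeta F_{\rm out}\,dt/(2\eta_e)$. Multiplying eq.(\ref{QLE}) by $\psi$ and integrating by parts gives the exact relation
\begin{equation}\label{O}
\begin{split}
O&=\int\psi\,(F+\theta\kappa\xi)\,dt+\int\psi_1F_{\rm in}\,dt,\\
\psi_1&=\frac{m\dot\psi+m\omega_0^2\Psi+(\eta_e-\eta)\psi}{2\eta_e}.
\end{split}
\end{equation}
The last integral is one quadrature of one input mode. Squeezing that mode reduces its variance to any $\varepsilon>0$. The variance of $\xi$ then stays below a finite $\sigma^2$ that does not depend on $X'$. Taking $X'^2=X^2-\sigma^2$ satisfies (iv), and
\begin{equation}\label{lower}
\mathcal F\ge(X^2-\sigma^2)\,\frac{\big(\int\psi\kappa x\,dt\big)^2}{(\psi,K\psi)+\varepsilon},
\end{equation}
where $(\cdot,\cdot)$ is the $L^2$ product.

For $\varepsilon=0$ and $\psi=G\kappa x$ the fraction equals $(\kappa x,G\kappa x)$. For $x={\rm sgn}\,\kappa$ this is $\mathcal I$. Both choices can be approximated by admissible ones. Smooth functions $x$ approach ${\rm sgn}\,\kappa$ in $L^2[0,\tau]$. Translating, cutting off and smoothing $\psi$ converges in the norm $(\psi,K\psi)^{1/2}$, which is equivalent to the $H^{1/2}$ norm. Finally, $\int\psi\,dt$ can be cancelled by a bump of width $W$ at negative times, whose squared norm is $O(1/W)$. We let $X\to\infty$ in eq.(\ref{lower}) and then optimize. Together with eq.(\ref{main}) this gives
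\begin{equation}\label{sharp}
\boxed{\;\lim_{X\to\infty}\ \frac{\sup\mathcal F}{X^2}=\mathcal I\;}
\end{equation}
where the supremum is over all passive networks and all input states.

A stiff spring requires strong squeezing in this construction, but a soft one requires none. Take a matched line, $\eta_e=\eta$, and a filter of fixed shape $\psi_0(t/\tau)$. By eq.(\ref{O}) the vacuum input adds noise of relative variance $O[(m/\eta\tau+m\omega_0^2\tau/\eta)^2]$. For $m/\eta\ll\tau\ll\eta/(m\omega_0^2)$, coherent light is therefore enough for any such slow filter.

\subsection{Monochromatic waves}

Let $\kappa=\kappa_0\cos\omega t$ with $\kappa_0=m\omega^2/2$, so that $\theta$ is the strain amplitude. The optimal motion is a square wave at the frequency $\omega$ itself. It rectifies the tidal force, whose mean becomes $2\theta\kappa_0X/\pi$. This is the soft-phonon end of the pair process in sec.(\ref{sThree}).

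From eq.(\ref{a}),
\begin{equation}\label{step}
\int_0^ta(s)\,ds=\frac{2\arccos(e^{-\nu t/2})}{\pi\sqrt{2\eta\kT}} .
\end{equation}
For $\omega\gg\nu$ and $\omega\tau\gg1$, only the mean of $|\kappa|$ matters in eq.(\ref{I}). The optimum $\mathcal F_{\rm opt}=X^2\mathcal I$ is then
\begin{equation}\label{mono}
\boxed{\;\mathcal F_{\rm opt}\simeq\frac{2m^2\omega^4X^2}{\pi^4\eta\kT}\int_0^\tau\!\arccos^2\!\big(e^{-\pi\kT t/\hbar}\big)dt\;}
\end{equation}
with a relative error $O(\sqrt{(\nu+1/\tau)/\omega})$. Its two limits are
\begin{equation}\label{limits}
\delta\theta\simeq\frac{1}{m\omega^2X}\times
\begin{cases}
\sqrt{\pi^3\hbar\eta/2}\,\big/\,\tau, & \tau\ll\hbar/\kT,\\[3pt]
\pi\sqrt{2\eta\kT/\tau}, & \tau\gg\hbar/\kT .
\end{cases}
\end{equation}
The $1/\tau$ law thus ends at the thermal time $\hbar/\kT$. In a cold enough bath this is much later than the damping time $m/\eta$. In the second regime, the last term of eq.(\ref{main}) is at most about $(9\pi/8)\,\hbar/(\eta X^2)$ times the first for a passive network.

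We can compare this with other ways of operating the bar. For a prescribed classical motion $Xx(t)$, eqs.(\ref{var}) and (\ref{lower}) show that the best information at large $X$ is $X^2(\kappa x,G\kappa x)$. At long times, each component $u\cos\Omega t$ of $\kappa x$ with $\Omega\neq0$ contributes $X^2u^2\tau/[2\tilde K(\Omega)]$. An ordinary bar has a static arm, $x=1$, and a bar pumped at $\Omega_P$ as in \cite{Sen} has $x=\cos\Omega_Pt$. These give
\begin{align}
\mathcal F_{\rm static}&=\frac{\kappa_0^2X^2\tau}{2\tilde K(\omega)},\label{static}\\
\mathcal F_{\Omega_P}&=\frac{\kappa_0^2X^2\tau}{8}\sum_\pm\frac1{\tilde K(\omega\pm\Omega_P)}.\label{pumped}
\end{align}
Equation (\ref{static}) is the known dissipation limit for a linear force. It coincides with the displacement bound of \cite{Gorecki}, which holds there for arbitrary quantum control. For $\hbar\omega\gg\kT$ and long times, the optimal pump exceeds it by
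\begin{equation}\label{gain}
\frac{\mathcal F_{\rm opt}}{\mathcal F_{\rm static}}\simeq\frac{4}{\pi^2}\,\frac{\hbar\omega}{\kT}.
\end{equation}
The gain arises because the zero-point noise $\hbar\eta|\Omega|$ vanishes at the frequency to which the signal has been moved. A sinusoidal pump at $\omega$ has mean force $\theta\kappa_0X/2$ and retains the fraction $\pi^2/16$ of the optimum.

On the other hand, $\tilde K\ge2\eta\kT$ implies $\mathcal I\le\int\kappa^2dt/(2\eta\kT)$. For $\hbar\omega\ll\kT$ the static arm already reaches this value, and pumping cannot improve on it.

\subsection{Parameter estimation}

We take the values of \cite{Sen}: $m=1$\,mg, $\omega_0=1.5\times10^5$\,s$^{-1}$, $\Omega_P=5\times10^4$\,s$^{-1}$, $\omega=2\times10^5$\,s$^{-1}$, $\tau=10^5$\,s, a quality factor $Q=10^7$, and the temperature $T=1$\,nK of its sensitivity curves. Then $\eta=m\omega_0/Q=1.5\times10^{-8}$\,kg/s, and eq.(\ref{limits}) gives
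\begin{equation}
\delta\theta\simeq\frac{5.1\times10^{-27}\,{\rm m}}{X}.
\end{equation}
At equal $X$, $\eta$ and $T$, the optimum carries $1.2\times10^3$ times the information of eq.(\ref{pumped}), which already assumes ideal readout. This is a factor of $34$ in strain. It carries $6\times10^2$ times the information of a static arm.

The bound also limits what the original design can do. Its spring has no rest length, so a stored energy $E$ implies $X^2\le2E/(m\omega_0^2)$. A pump of $10^{18}$ photons has $E=5.3\times10^{-12}$\,J, giving $X\le2.2\times10^{-8}$\,m. The last term of eq.(\ref{main}) is then below $10^{-10}$ of the first, and $\delta\theta\gtrsim2.3\times10^{-19}$ for every pump state and every readout. The undamped estimate of \cite{Sen} for these values corresponds to an amplitude of $10^{-21}$. Reaching it would require $X\simeq5\,\mu$m. At $T=10$\,mK the limit is $\delta\theta\simeq1.4\times10^{-23}\,{\rm m}/X$.

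\section{Discussion and Conclusion}\label{sEnd}

We have obtained the photon--phonon emission probability of a charged Weber bar for any charge, and the optimal strain sensitivity of the damped bar for any waveform and temperature. At large displacement, the only resources that matter are the mean-square displacement and the number of bars. Non-classical pump states give no advantage at this order. The best pump moves the signal to zero frequency. This removes the zero-point noise of the damping, and it restores the $1/\tau$ law up to the thermal time.

The gain over an ordinary bar requires $\hbar\omega\gg\kT$ and is measured at equal $X$. A solid can oscillate through only a small fraction of its length, so eq.(\ref{gain}) is a limit of principle and does not by itself give a competitive instrument. We have also assumed strictly viscous damping, a known waveform and a linear network. Other damping laws change the kernel $G$. Nonlinear control, such as the error correction studied in \cite{Gorecki} within the Lindblad model, lies outside our class, and its limit in the exact bath is not determined here.

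\onecolumngrid
\section*{Supplementary material}

\subsection*{Inverse of the noise kernel}

We use the standard Wiener--Hopf factorization \cite{Noble}. With $y=\Omega/\nu$, Euler's beta integral gives
\begin{equation}
\tilde a(\Omega)=\int_0^\infty a(t)e^{i\Omega t}dt=\frac{\Gamma(\frac12-iy)}{\sqrt{2\pi\eta\kT}\;\Gamma(1-iy)} .
\end{equation}
Since $|\Gamma(\frac12-iy)|^2=\pi/\cosh\pi y$ and $|\Gamma(1-iy)|^2=\pi y/\sinh\pi y$, we have $|\tilde a|^2=1/\tilde K$. Both $\tilde a$ and $1/\tilde a$ are analytic and polynomially bounded in the upper half-plane. Hence convolution with $a$, which we call $\mathsf A$, is causal and has a causal inverse, and $K=\mathsf A^{-1}(\mathsf A^T)^{-1}$.

Let $\Pi$ project on $t\le\tau$. Equation (\ref{G}) reads $G=\mathsf A^T\Pi\mathsf A$. Causality gives $\Pi\mathsf A^{-1}\Pi=\Pi\mathsf A^{-1}$ and $G=G\Pi$, so
\begin{equation}
\Pi KG=\Pi\mathsf A^{-1}\Pi\mathsf A=\Pi,\qquad GKG=G\,\Pi KG=G .
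\end{equation}
Because $a\ge0$, the kernel $G$ lies pointwise between zero and the kernel of $\mathsf A^T\mathsf A$, whose Fourier transform is $1/\tilde K$. Parseval's theorem and $\tilde K\ge\eta\max(2\kT,\hbar|\Omega|)$ then give
\begin{equation}\label{N}
S^2\equiv\int_0^\tau dt'\int_{-\infty}^{\infty}dt\,G(t,t')^2\le\tau\int\frac{d\Omega}{2\pi\tilde K^2}\le\frac{\tau}{\pi\hbar\eta^2\kT}.
\end{equation}

\subsection*{Variance of the reduced generator}

A prime denotes the argument $t'$, and $B^T(t,t')=B(t',t)$. Define the real kernels $B=\eta\chi\partial G$ and $j=\hbar\eta\,G\partial G$ as operator products, with $\partial$ the time derivative. The kernel $j$ is antisymmetric. We have $\langle F\bar F'\rangle=iC$ and $\langle\bar F\bar F'\rangle=C$. Equations (\ref{C}), (\ref{sol}), (\ref{Pdef}) and Kubo's formula then give
\begin{equation}
\langle PP'\rangle=\frac{\hbar^2}4(G+ij),\qquad
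\langle\xi P'\rangle=\frac{\hbar^2}2B-\frac{i\hbar}2\chi,\qquad
\langle\xi\xi'\rangle=M-\frac{i\hbar}2(\chi-\chi^T).
\end{equation}
Write $\hbar R=U-Y/2$, with $U=\frac12\int\kappa\{\xi,P\}dt$ and $Y=\int\kappa P^2dt$. Let $[\![z]\!]=\iint\kappa\kappa'z\,dt\,dt'$, where kernels inside the bracket are multiplied pointwise. We apply Wick's theorem to the bath operators only. The term $\xi_eP$ is linear in the bath and is uncorrelated with the terms quadratic in it. Hence, for any input state,
\begin{align}
\Var U&={\rm Re}\,[\![\langle\xi\xi'\rangle\langle PP'\rangle+\langle\xi P'\rangle\langle P\xi'\rangle]\!]
=\frac{\hbar^2}4[\![MG+\hbar\chi j+\hbar^2BB^T]\!],\\
{\rm Cov}(U,Y)&=2\,{\rm Re}\,[\![\langle\xi P'\rangle\langle PP'\rangle]\!]
=\frac{\hbar^2}4[\![\hbar^2BG+\hbar\chi j]\!],\\
\Var Y&=2\,{\rm Re}\,[\![\langle PP'\rangle^2]\!]=\frac{\hbar^4}8[\![G^2-j^2]\!].
\end{align}
In the first line we used the antisymmetry of $j$, and $\chi(t,t')\chi(t',t)=0$, which follows from causality. Now $\hbar^2\Var R=\Var U-{\rm Cov}(U,Y)+\frac14\Var Y$, and the terms $\chi j$ cancel. This cancellation is essential, because $\chi$ itself can be arbitrarily large at low frequency. What remains is eq.(\ref{var}), with
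\begin{equation}
\Delta=\hbar^2\,[\![BB^T-BG+\tfrac18(G^2-j^2)]\!].
\end{equation}

Let $\|\cdot\|$ be the $L^2$ norm of a kernel on $[0,\tau]^2$. Clearly $\|G\|\le S$. Applying the definition of $\lambda$ to each column $G(\cdot,t')$ gives $\|B\|\le\lambda S$. The operator $G+ij$ is a covariance and so is positive, as is its complex conjugate. Therefore $0\le{\rm tr}[(G+ij)(G-ij)]=\|G\|^2-\|j\|^2$. The Cauchy--Schwarz inequality yields
\begin{equation}
|\Delta|\le\hbar^2\kappa_0^2S^2\big(\lambda^2+\lambda+\tfrac14\big),
\end{equation}
and eq.(\ref{N}) turns this into the last term of eq.(\ref{main}).

For $\mathcal N$ bars, introduce one $P_i$ for each bath and sum eq.(\ref{R}) over the bars. Then $\chi$ and $B$ are matrices, $\lambda$ is the norm on vector-valued functions, and $\langle P_iP_l'\rangle$ is diagonal. The main term becomes $\sum_i[\![M_{ii}G]\!]\le\mathcal NX^2\mathcal I$, and the terms $\chi_{ii}j$ cancel as before. The term $BB^T$ becomes $\sum_{il}B_{il}B_{li}^T$, and $BG$ becomes $\sum_iB_{ii}G$. Since $\sum_{il}\|B_{il}\|^2\le\mathcal N\lambda^2S^2$, the bound on $\Delta$ is multiplied by $\mathcal N$. For a passive network $Z+Z^\dagger\ge0$, so again $\lambda\le1$.

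\subsection*{The oscillating part of the rectified force}

Write $|\kappa_0\cos\omega t|=2\kappa_0/\pi+v(t)$. The function $v$ is bounded by $\kappa_0$ and has a primitive of size $O(\kappa_0/\omega)$. The kernel $a$ is decreasing and obeys $a(t)\le(\pi\hbar\eta t)^{-1/2}$. Split the convolution of $a$ with $v$ at a delay $1/\omega$, bound the first part directly, and integrate the second by parts. Both parts are $O(\kappa_0/\sqrt{\hbar\eta\omega})$, uniformly in time. By eq.(\ref{step}), the root mean square over $[0,\tau]$ of the response to the constant part is of order $\kappa_0/\sqrt{\hbar\eta(\nu+1/\tau)}$. Inserting both in eq.(\ref{I}) gives eq.(\ref{mono}) with the stated error. Equation (\ref{limits}) follows because $\arccos^2(e^{-z})$ behaves as $2z$ for small $z$ and tends to $\pi^2/4$ for large $z$.

\end{document}
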